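\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[nospace]{cite}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}
\def\Pr{{\mathbb{P}}}
\def\E{{\mathbb{E}}}
\def\e{{\mathrm{e}}}
\def\Q{{\mathcal{Q}}}
\def\one{{\mathbf{1}}}

\begin{document}

\title{A Short Proof of the Non-Asymptotic Achievable Rates for\\ Save-and-Transmit and Best-Effort}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The additive white Gaussian noise channel is studied when the transmitter is powered by independent and identically distributed energy arrivals and an unlimited battery. Fong, Yang and Yener gave a non-asymptotic achievable rate for save-and-transmit that allows any saving length and hence covers best-effort. We give a short proof of their theorem for the same encoder and decoder, with smaller penalty terms. The number of skipped symbols is bounded by an induction, the cost of a skipped symbol by completing a square, and the false-alarm probability by Markov's inequality. The only other tool is the Berry--Esseen theorem. The printed statement of the theorem contains a sign error, and we show that it is false in general. We prove the corrected statement in full, and also the printed statement when the power backoff is small. The argument extends to block energy arrivals at the cost of one more skipped block.
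\end{abstract}

\section{Introduction}
An energy-harvesting (EH) transmitter collects a random amount of energy $E_k$ in time slot~$k$, and it can never have spent more than it has collected. Over the additive white Gaussian noise (AWGN) channel with an unlimited battery, this restriction leaves the capacity at $\frac12\log(1+P)$, where $P$ is the mean energy per slot~\cite{OU12}. At finite blocklength, one must account for the slots in which the battery cannot pay for the next code symbol.

In the \emph{save-and-transmit} scheme, the transmitter waits for $m$ slots and then sends a Gaussian codeword of power $S<P$, replacing each unaffordable symbol by zero. Such a replacement is called a \emph{mismatch}. The choice $m=0$ is the \emph{best-effort} scheme. The main theorem of Fong, Yang and Yener~\cite[Th.~1]{FYY19} gives an explicit achievable rate for every~$m$, together with a tail bound on the number of mismatches. Our purpose is to prove that theorem simply.

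\subsection{Related Work}
Both schemes are due to Ozel and Ulukus~\cite{OU12}, who showed that best-effort suffers only finitely many mismatches. Finite blocklength analyses of save-and-transmit with $S=P$ appear in~\cite{FTY16,SS16,FTO18}; in particular, reference~\cite{SS16} simplified the outage analysis of~\cite{FTY16} through Kolmogorov's inequality. These works count any mismatch as an error, so they require a long saving phase.

The closest work is~\cite{FYY19} itself, which contains the only earlier proof known to us. We keep its plan of counting the mismatches and charging a bounded loss to each. Our induction adapts the classical inductive proof of the Lundberg--Kingman bound in ruin and queueing theory (see~\cite{Kingman70}). Threshold decoding goes back to Shannon~\cite{Shannon57}, and bounding its false-alarm probability for a fixed channel output is a standard device~\cite{PPV10}.

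\subsection{Main Contributions}
The proof in~\cite{FYY19} has three technical parts. We shorten two and remove the third.
\begin{enumerate}
\item \emph{Number of mismatches.} Reference~\cite[App.~A]{FYY19} splits the battery process at stopping times, bounds an infinite-horizon escape probability, and estimates the root of a quadratic equation. We use one induction on the number of remaining slots, with a parameter that is verified in one line.
\item \emph{Cost of a mismatch.} Reference~\cite[Sec.~V]{FYY19} truncates the codeword, conditions on the mismatch pattern, and applies a Chernoff bound. We bound the cost pointwise by an exponential random variable.
\item \emph{False alarms.} Reference~\cite[App.~B]{FYY19} changes measure for each mismatch pattern and counts the patterns. This step is unnecessary, because the false-alarm bound holds for every output sequence, however it was produced.
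\end{enumerate}
The outcome is Theorem~\ref{thmMain}, which implies \cite[Th.~1]{FYY19} in the form of Corollary~\ref{corFYY}. One sign in the printed theorem has to be corrected, as Remark~\ref{remSign} shows.

\subsection{Paper Outline}
Section~\ref{secModel} sets up the channel. Section~\ref{secRate} describes the scheme and states the results, and Section~\ref{secBlock} extends them to block arrivals. The theorems are proved in Section~\ref{secProofs}, and Section~\ref{secConclusion} contains closing comments. The whole proof of the theorem of Fong, Yang and Yener consists of Section~\ref{secProofMain} and Appendices~\ref{appLemmas} and~\ref{appCor}.

\subsection{Notation}
Logarithms are natural. We write $\one\{\cdot\}$ for an indicator, $\mathcal N(0,S)$ for the centered Gaussian law of variance~$S$, and $\Phi$ for the standard normal distribution function.

\section{The AWGN EH Channel}\label{secModel}
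\subsection{Problem Formulation}
The arrivals $E_1,E_2,\ldots$ are independent and identically distributed (i.i.d.)\ copies of a random variable $E\ge0$ with
\[
P\triangleq\E[E]>0\qquad\text{and}\qquad V\triangleq\E[E^2]<\infty .
\]
A message $W$ is uniform on $\{1,\ldots,M\}$. If $\tilde X_k$ is sent in slot~$k$, the receiver observes $\tilde Y_k=\tilde X_k+Z_k$, where the $Z_k$ are i.i.d.\ $\mathcal N(0,1)$. The message, the arrivals and the noise are mutually independent.

\subsection{Standard Definitions}
\begin{Definition}
An \emph{$(n,M)$-EH code} has an encoder, which computes $\tilde X_k$ from $(W,E_1,\ldots,E_k)$ subject to
\[
\sum_{i=1}^k\tilde X_i^2\le\sum_{i=1}^kE_i\qquad\text{for all }k\le n,
\]
and a decoder, which computes an estimate $\hat W$ from $(\tilde Y_1,\ldots,\tilde Y_n)$. Its \emph{error probability} is $\Pr\{\hat W\ne W\}$.
\end{Definition}

\section{An Achievable Rate for Save-and-Transmit}\label{secRate}
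\subsection{Save-and-Transmit Scheme}\label{secScheme}
We use the scheme of~\cite[Sec.~III-A]{FYY19} without change. Fix integers $0\le m<n$ and a backoff $\rho\in(0,1)$, and put
\[
N\triangleq n-m,\qquad S\triangleq(1-\rho)P,\qquad \mu\triangleq\tfrac12\log(1+S).
\]
The code symbols $X_k(w)$ are i.i.d.\ $\mathcal N(0,S)$ and independent of the message, the arrivals and the noise. The battery starts at $B_0=0$, and
\[
\tilde X_k=X_k(W)\,\one\big\{k>m,\ X_k(W)^2\le B_{k-1}+E_k\big\},\qquad B_k=B_{k-1}+E_k-\tilde X_k^2 .
\]
The set of mismatches is $\Q\triangleq\{k: m<k\le n,\ \tilde X_k\ne X_k(W)\}$.

Let $q(y|x)$ be the transition density of the channel and $p_Y$ the density of $\mathcal N(0,1+S)$. The information density is
\begin{equation}
\imath(x;y)\triangleq\log\frac{q(y|x)}{p_Y(y)}=\mu+\frac{y^2}{2(1+S)}-\frac{(y-x)^2}{2}. \label{eqDensity}
\end{equation}
Given a threshold $\xi>0$, message $w$ \emph{passes} if $\sum_{k=m+1}^n\imath(X_k(w);\tilde Y_k)\ge\log\xi$. If exactly one message passes, the decoder outputs it; otherwise it guesses. As in~\cite{FYY19}, probabilities include the randomness of the codebook. By averaging, some fixed codebook has an error probability that is no larger.

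\subsection{Preliminaries}
Let $X\sim\mathcal N(0,S)$ and $Z\sim\mathcal N(0,1)$ be independent. Then $\imath(X;X+Z)$ has mean $\mu$, variance $\sigma^2=S/(1+S)$, and a finite third absolute central moment~$T$.\footnote{The law of $\imath(X;X+Z)$ is symmetric about $\mu$, so the non-central third absolute moment is at least $T$. Our results therefore also hold when $T$ is read as the non-central moment.} The Berry--Esseen theorem~\cite{KS10} states that the sum $I_N$ of $N$ independent copies of it satisfies
\begin{equation}
\Big|\Pr\big\{I_N\le N\mu+x\sigma\sqrt N\big\}-\Phi(x)\Big|\le\frac{T}{\sigma^3\sqrt N}\qquad\text{for all }x\in\mathbb R. \label{eqBE}
\end{equation}
Define
\begin{equation}
t\triangleq\frac{2(P-S)}{V+P^2},\qquad a\triangleq\E\big[\e^{-tE}\big],\qquad\theta\triangleq\log\frac1a . \label{eqParameters}
\end{equation}
The next two lemmas are proved in Appendix~\ref{appLemmas}.

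\begin{Lemma}\label{lemMoment}
We have $\E[\e^{tX^2}]\le1/a$ and $\theta\ge tS$.
\end{Lemma}

\begin{Lemma}\label{lemCount}
For every integer $j\ge0$, we have $\Pr\{|\Q|>j\}\le\e^{-(m+j)\theta}$.
\end{Lemma}

\subsection{A Non-Asymptotic Achievable Rate for Save-and-Transmit and Best-Effort}
Our main result is proved in Section~\ref{secProofMain}. Best-effort is the case $m=0$.

\begin{Theorem}\label{thmMain}
Let $\varepsilon_1,\varepsilon_2>0$ with $\varepsilon\triangleq\varepsilon_1+\varepsilon_2<1$, and suppose that
\begin{equation}
\eta\triangleq\varepsilon_1-\frac{T}{\sigma^3\sqrt N}-\frac{2}{\sqrt N}>0. \label{eqEta}
\end{equation}
Let $g\ge0$ be an integer with $(m+g)\theta\ge\log\frac1{\varepsilon_2}$. Then some save-and-transmit $(n,M)$-EH code with $m$ saving slots satisfies
\begin{equation}
\log M\ge N\mu+\sigma\sqrt N\,\Phi^{-1}(\eta)-3Sg\log N-\log\sqrt N, \label{eqMain}
\end{equation}
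$\Pr\{\hat W\ne W\}\le\varepsilon$ and $\Pr\{|\Q|>g\}\le\varepsilon_2$.
\end{Theorem}

The theorem in~\cite{FYY19} is expressed through the quantities
\begin{equation}
\alpha\triangleq\frac{2\rho P}{V+3S^2},\qquad\beta\triangleq\frac{\alpha}{1+63\alpha S},\qquad\theta_\pm\triangleq P\beta\pm\frac{\alpha^2V}{2}. \label{eqAlphaBeta}
\end{equation}
It assumes $\sqrt{42\rho}/21<\sqrt{1-\rho}/2$, which is equivalent to $\rho<21/29$. The comparison of constants in Appendix~\ref{appCor} yields the following.

\begin{Corollary}[Theorem~1 of~\cite{FYY19}]\label{corFYY}
Let $0<\rho<21/29$, and let $\varepsilon_1,\varepsilon_2>0$ with $\varepsilon=\varepsilon_1+\varepsilon_2<1$ and $\varepsilon_1-\frac{T}{\sigma^3\sqrt N}-\frac4{\sqrt N}>0$. Suppose that either
\begin{enumerate}
\item[(a)] $\theta_0=\theta_->0$ (the corrected statement), or
\item[(b)] $\theta_0=\theta_+$ (the printed statement) and $\rho\le P^2/(V+3P^2)$.
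\end{enumerate}
Put $\gamma\triangleq\max\big\{\frac1{\theta_0}\log\frac1{\varepsilon_2}-m,\,0\big\}$. Then some save-and-transmit $(n,M)$-EH code with $m$ saving slots satisfies
\begin{align}
\log M&\ge N\mu+\sigma\sqrt N\,\Phi^{-1}\Big(\varepsilon_1-\frac{T}{\sigma^3\sqrt N}-\frac4{\sqrt N}\Big)\notag\\
&\qquad-\big(2S\log2+\mu+(8S+1)\log N\big)(\gamma+1)-\log\sqrt N-1, \label{eqFYY}
\end{align}
$\Pr\{\hat W\ne W\}\le\varepsilon$ and $\Pr\{|\Q|\ge\gamma+1\}\le\varepsilon_2$.
\end{Corollary}

\begin{Remark}\label{remSign}
Theorem~1 of~\cite{FYY19} is printed with $\theta_+$ for all $\rho<21/29$, whereas the derivation in~\cite[App.~A]{FYY19} ends with the exponent $\theta_-$. The printed statement is false in general, for any coding scheme.

To see this, let $E=1/p$ with probability $p$ and $E=0$ otherwise, so that $P=1$ and $V=1/p$. Take $\rho=\frac12$, $\varepsilon_1=\varepsilon_2=10^{-3}$ and $m=\lceil(\log1000)/\theta_+\rceil$, which gives $\gamma=0$. Fix $N$, independently of~$p$, so large that the right side of~\eqref{eqFYY} is defined and positive. This forces $M\ge2$. As $p\to0$ we have $\alpha\sim\beta\sim p$ and $\theta_+\sim3p/2$. Hence the probability that no energy arrives at all is
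\[
(1-p)^{m+N}\to1000^{-2/3}=0.01 .
\]
On this event every EH code sends only zeros and errs with probability at least $\frac12$. For small $p$, the error probability therefore exceeds $\varepsilon=0.002$.
\end{Remark}

\begin{Remark}
Case~(a) covers all parameters for which the tail bound derived in~\cite[App.~A]{FYY19} is nontrivial, and Theorem~\ref{thmMain} applies even when $\theta_-\le0$ or $\rho\ge21/29$. The applications in~\cite[Sec.~III]{FYY19} let $\rho\to0$, so case~(b) justifies their use of the printed statement.
\end{Remark}

\section{The Block Energy Arrival Model}\label{secBlock}
This section is an extension and is not needed for the results above.

\subsection{Blockwise Save-and-Transmit}
Divide the $n$ slots into blocks of length $L$, the last of which may be shorter. The arrival is constant within a block, and its values in different blocks are i.i.d.\ copies of~$E$. The scheme of~\cite[Sec.~IV-B]{FYY19} saves for $m$ blocks, where now $N\triangleq n-mL>0$. Each later block of the codeword is sent if its total energy is available in the first slot of that block, and it is skipped otherwise. The set $\Q$ and the decoder refer to the last $N$ slots. In this model we replace~\eqref{eqParameters} by
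\begin{equation}
t\triangleq\frac{2(P-S)}{LV+2P^2},\qquad a\triangleq\E\big[\e^{-tLE}\big],\qquad\theta\triangleq\log\frac1a. \label{eqParametersBlock}
\end{equation}
We also replace $V$ by $LV$ in the definition of $\alpha$, keep the formula for $\beta$, and set $\theta_\pm\triangleq LP\beta\pm L^2\alpha^2V/2$. The next lemma is proved in Appendix~\ref{appBlock}.

\begin{Lemma}\label{lemBlock}
For every integer $j\ge0$, more than $j$ blocks are skipped with probability at most $\e^{-(m+j-1)\theta}$. If $\rho<21/29$, then $\theta\ge\theta_-$.
\end{Lemma}

\subsection{A Non-Asymptotic Achievable Rate for Blockwise Save-and-Transmit}
\begin{Theorem}\label{thmBlock}
Let $\varepsilon_1,\varepsilon_2,\varepsilon$ and $\eta>0$ be as in Theorem~\ref{thmMain}, and let $g\ge0$ be an integer with $(m+g-1)\theta\ge\log\frac1{\varepsilon_2}$. Then some blockwise save-and-transmit $(n,M)$-EH code with $m$ saving blocks satisfies
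\[
\log M\ge N\mu+\sigma\sqrt N\,\Phi^{-1}(\eta)-g\,(2SL\log2+6S\log N)-\log\sqrt N,
\]
$\Pr\{\hat W\ne W\}\le\varepsilon$ and $\Pr\{|\Q|>Lg\}\le\varepsilon_2$.
\end{Theorem}

\begin{Remark}
Define $\gamma$ from $\theta_->0$ as in Corollary~\ref{corFYY}. The choice $g=\lceil\gamma\rceil+1$ gives the sign-corrected rate bound of~\cite[Th.~2]{FYY19} with $\gamma$ rounded up to an integer. We do not claim that bound without the rounding. The further assertion $\Pr\{|\Q|\ge L\gamma+1\}\le\varepsilon_2$ made there fails with either sign. Indeed, take $E\equiv1$, $\rho=\frac12$, $m=0$ and $\varepsilon_2=\e^{-1/4}$, and let $L\to\infty$. Then $\gamma$ tends to $\frac12$ or $\frac16$, while the first block is skipped with probability tending to one.
\end{Remark}

\section{Proofs of Theorem~\ref{thmMain} and Theorem~\ref{thmBlock}}\label{secProofs}
\subsection{Proof of Theorem~\ref{thmMain}}\label{secProofMain}
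By symmetry we may assume $W=1$, and we write $X_k=X_k(1)$. The index $k$ ranges over the last $N$ slots. The receiver sees $Z_k$ if $k\in\Q$ and $X_k+Z_k$ otherwise. Hence the score of the true message is
\begin{equation}
\sum_k\imath(X_k;\tilde Y_k)=I_N-\sum_{k\in\Q}D_k,\qquad I_N\triangleq\sum_k\imath(X_k;X_k+Z_k), \label{eqScore}
\end{equation}
where, by~\eqref{eqDensity},
\begin{equation}
D_k\triangleq\imath(X_k;X_k+Z_k)-\imath(X_k;Z_k)=X_k^2+\frac{S}{2(1+S)}\big(Z_k^2-(X_k+Z_k)^2\big)\le X_k^2+SZ_k^2. \label{eqLoss}
\end{equation}
Let $\Delta\triangleq3S\log N$, and choose
\begin{equation}
\log\xi\triangleq N\mu+\sigma\sqrt N\,\Phi^{-1}(\eta)-g\Delta,\qquad M\triangleq\big\lceil\xi/\sqrt N\,\big\rceil. \label{eqChoice}
\end{equation}
Then~\eqref{eqMain} holds. Consider the following four events.
\begin{enumerate}
\item \emph{There are more than $g$ mismatches.} By Lemma~\ref{lemCount}, this has probability at most $\varepsilon_2$.
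\item \emph{Some $D_k$ exceeds $\Delta$.} The variable $X_k^2+SZ_k^2$ is $S$ times a sum of two independent squared standard normals, so it is exponential with mean $2S$. By~\eqref{eqLoss} and the union bound, the probability is at most $N\e^{-\Delta/(2S)}=1/\sqrt N$.
\item \emph{The sum $I_N$ is less than $\log\xi+g\Delta$.} By~\eqref{eqBE}, the probability is at most $\eta+T/(\sigma^3\sqrt N)$.
\item \emph{Some message $w\ne1$ passes.} For every real $y$, we have $\E[\e^{\imath(X;y)}]=\E[q(y|X)]/p_Y(y)=1$. The symbols $X_k(w)$ are i.i.d.\ and independent of the received sequence. Given that sequence, $\exp\sum_k\imath(X_k(w);\tilde Y_k)$ therefore has mean one. By Markov's inequality and the union bound, the probability is at most $(M-1)/\xi\le1/\sqrt N$.
\end{enumerate}
If none of the first three events occurs, then message~$1$ passes by~\eqref{eqScore}. If the fourth does not occur either, decoding is correct. By~\eqref{eqEta}, the four bounds add up to $\varepsilon$. \hfill$\blacksquare$

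\subsection{Proof of Theorem~\ref{thmBlock}}
Use~\eqref{eqChoice} with $\Delta\triangleq2SL\log2+6S\log N$. The first event becomes ``more than $g$ blocks are skipped,'' and Lemma~\ref{lemBlock} bounds its probability by $\varepsilon_2$. The second becomes ``the sum of $D_k$ over some block exceeds $\Delta$.'' With $\lambda\triangleq\frac1{4(1+S)}$, the identity in~\eqref{eqLoss} reads
\[
\frac{D_k}{4S}=\frac{X_k^2}{4S}-\lambda X_kZ_k-\frac{\lambda X_k^2}{2}.
\]
Averaging over $Z_k$ first and using $\lambda^2\le\lambda$, we get $\E[\e^{D_k/(4S)}]\le\E[\e^{X^2/(4S)}]=\sqrt2$. The $D_k$ are independent and there are at most $N$ blocks. By Markov's inequality, the second event thus has probability at most $N2^{L/2}\e^{-\Delta/(4S)}=1/\sqrt N$. The rest of the proof is unchanged. \hfill$\blacksquare$

\section{Concluding Remarks}\label{secConclusion}
The proof rests on two observations. In the tail bound of Lemma~\ref{lemCount}, a tolerated mismatch is worth as much as a saving slot, so only the sum $m+g$ matters. At the decoder, mismatches may lower the score of the true message, but they leave the false-alarm bound untouched. The second observation does not use Gaussianity. The first uses it only through Lemma~\ref{lemMoment}, so it applies to any i.i.d.\ symbol costs that satisfy the same moment inequality.

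\appendices

\section{Proofs of Lemma~\ref{lemMoment} and Lemma~\ref{lemCount}}\label{appLemmas}
\begin{IEEEproof}[Proof of Lemma~\ref{lemMoment}]
Since $\e^{-y}\le1-y+y^2/2$ for $y\ge0$,
\[
0<a^2=\E\big[\e^{-t(E_1+E_2)}\big]\le1-2tP+t^2(V+P^2)=1-2tS .
\]
Hence $\E[\e^{tX^2}]=(1-2tS)^{-1/2}\le1/a$ and $a\le\e^{-tS}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lemCount}]
Conditioning on $X^2\le c$ cannot increase the mean of $\e^{tX^2}$. Lemma~\ref{lemMoment} therefore gives
\begin{equation}
\E\big[\e^{tX^2}\one\{X^2\le c\}\big]\le a^{-1}\,\Pr\{X^2\le c\}\qquad\text{for all }c\ge0. \label{eqTruncation}
\end{equation}
Let $u_r(b,j)$ be the probability of more than $j$ mismatches in $r$ transmission slots when the battery initially holds $b$. We show by induction on $r$ that
\begin{equation}
u_r(b,j)\le a^j\e^{-tb}\qquad\text{for all $b\ge0$ and all integers $j\ge0$.} \label{eqInduction}
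\end{equation}
This is clear for $r=0$, since $u_0(b,j)=0$. For $r+1$ slots, condition on the first arrival $E$ and put $c=b+E$. The first symbol $X$ is either sent or skipped, so the conditional probability of more than $j$ mismatches is
\[
h(c)=\E\big[u_r(c-X^2,j)\,\one\{X^2\le c\}\big]+u_r(c,j-1)\,\Pr\{X^2>c\},
\]
where $c$ is held fixed and $u_r(c,-1)\triangleq1$. If $j=0$, we apply~\eqref{eqInduction} to the first term and $1\le\e^{-t(c-X^2)}$ on $\{X^2>c\}$ to the second, which gives
\[
h(c)\le\E\big[\e^{-t(c-X^2)}\big]\le a^{-1}\e^{-tc}.
\]
If $j\ge1$, we apply~\eqref{eqInduction} to both terms and then~\eqref{eqTruncation}, which gives
\[
h(c)\le a^{j-1}\e^{-tc}\,\Pr\{X^2\le c\}+a^{j-1}\e^{-tc}\,\Pr\{X^2>c\}=a^{j-1}\e^{-tc}.
\]
In both cases $u_{r+1}(b,j)\le a^{j-1}\E[\e^{-t(b+E)}]=a^j\e^{-tb}$, and the induction is complete.

The transmission phase starts with $b=E_1+\cdots+E_m$, which is independent of the codeword and the later arrivals. Hence
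\[
\Pr\{|\Q|>j\}\le a^j\,\E\big[\e^{-t(E_1+\cdots+E_m)}\big]=a^{m+j},
\]
as claimed.
\end{IEEEproof}

\section{Proof of Corollary~\ref{corFYY}}\label{appCor}
It suffices to show $\theta\ge\theta_0$. Theorem~\ref{thmMain} then applies with $g=\lceil\gamma\rceil<\gamma+1$. The bound~\eqref{eqMain} implies~\eqref{eqFYY} term by term, and $\{|\Q|>g\}=\{|\Q|\ge\gamma+1\}$ because $|\Q|$ is an integer.

Write $v=V/P^2$. By~\eqref{eqAlphaBeta} and $\rho<\frac{21}{29}<\frac{120}{123}$,
\begin{equation}
P\beta=\frac{2\rho}{v+3+\rho(120-123\rho)}\le\frac{2\rho}{v+3}\le Pt. \label{eqBeta}
\end{equation}
Thus $\beta\le t$. Also $\beta\le\alpha$, so
\begin{equation}
a\le\E\big[\e^{-\beta E}\big]\le1-P\beta+\tfrac12\beta^2V\le1-\theta_-\le\e^{-\theta_-}. \label{eqCompare}
\end{equation}
This settles case~(a). In case~(b) we have $\rho\le\frac1{v+3}\le\frac14$. Hence $3S^2\ge P^2$, which gives $P\alpha\le\frac{2\rho}{v+1}$, and also $\frac1{v+3}\le\frac{1-2\rho}{v+1}$. By~\eqref{eqBeta} and Lemma~\ref{lemMoment},
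\[
\theta_+\le\frac{2\rho(1-2\rho)}{v+1}+\frac{2\rho^2}{v+1}=\frac{2\rho(1-\rho)}{v+1}=tS\le\theta,
\]
which settles case~(b). \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lemBlock}}\label{appBlock}
Here $t$ and $a$ are given by~\eqref{eqParametersBlock}. Inequality~\eqref{eqBeta} holds with $v=LV/P^2$, and then~\eqref{eqCompare}, applied to $LE$ in place of $E$, gives $\theta\ge\theta_-$.

For the tail bound, pad the last block to length $L$ with independent code symbols. This can only increase the number of skipped blocks. Let $U$ be the energy of $L$ code symbols. Since $t\le\rho/P$, we have $1-2tS\ge1-2\rho(1-\rho)\ge S^2/P^2$. Therefore
\begin{align*}
\log\E\big[\e^{tU}\big]=-\frac L2\log(1-2tS)&\le L\Big(tS+\frac{t^2S^2}{1-2tS}\Big)\\
&\le L(tS+t^2P^2)=tLP-\frac{t^2L^2V}{2}\le\log\frac1a .
\end{align*}
In particular, \eqref{eqTruncation} holds with $U$ in place of $X^2$.

Let $u_r(b,j)$ be the probability that more than $j$ of $r$ blocks are skipped when the battery initially holds $b$. We show by induction on $r$ that $u_r(b,j)\le a^{j-1}\e^{-tb}$ for all $b\ge0$ and $j\ge0$; the case $r=0$ is trivial. The first block is sent if and only if $U\le b+E$. It leaves $b+LE-U$ in the battery if it is sent, and $b+LE$ otherwise. It is certainly sent when $U\le b$, so
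\[
u_{r+1}(b,0)\le\Pr\{U>b\}+a^{-1}\E\big[\e^{-t(b+LE-U)}\one\{U\le b\}\big]\le\E\big[\e^{-t(b-U)}\big]\le a^{-1}\e^{-tb}.
\]
For $j\ge1$, we condition on $E$ and use~\eqref{eqTruncation} with $c=b+E$ to obtain
\begin{align*}
u_{r+1}(b,j)&\le\E\Big[\e^{-t(b+LE)}\big(a^{j-1}\e^{tU}\one\{U\le b+E\}+a^{j-2}\one\{U>b+E\}\big)\Big]\\
&\le a^{j-2}\,\E\big[\e^{-t(b+LE)}\big]=a^{j-1}\e^{-tb}.
\end{align*}
Averaging over the energy stored in the $m$ saving blocks gives the bound $a^{m+j-1}$. \hfill$\blacksquare$

\end{document}
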